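\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\M}{{\cal M}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Spin and parity of a narrow resonance in kaon photoproduction near threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spin and parity of a narrow nucleon resonance in $K\Lambda$ photoproduction can be read from the observables without an isobar model and without truncating the multipole series. The background is only required to be smooth. At $\theta=90^\circ$ the observables $P$ and $L_x$, multiplied by the cross section, trace a loop whose orientation is the parity, for any spin. The rule survives energy bins wider than the resonance. For spin $1/2$ one may use $C_x$ and an unpolarized target. The spin follows from an integer formed from the cross section, $P$, and $C_x$ near the beam axis. Apart from two exceptions, it also follows from the eight observables of an unpolarized target in any angular range. In contrast, every $1/2^+$ solution has a $1/2^-$ partner with the same cross section, single polarization, and beam-target observables. For the state proposed at 1650 MeV we obtain a prediction for $C_x$ that contains no coupling constant.
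\end{abstract}

\maketitle

\section{Introduction}
The threshold region of $\gamma+p\to K^+ +\Lambda$ is a favorable place to look for narrow nucleon resonances. The reaction opens at $W=1609$ MeV, almost 80 MeV below the $K\Sigma$ channels. The $\Lambda$ analyzes its own spin, and cross sections have been measured with a resolution of about 2 MeV in $W$ \cite{jude}. This is also the mass region in which the nonstrange member of the antidecuplet \cite{diakonov} has been sought.

By inserting a narrow state into an isobar model and scanning the $\chi^2$, Mart \cite{mart_talk,mart_narrow} found a $J^p=1/2^+$ candidate with a mass of 1650 MeV and a width of 5 MeV. The signal comes mostly from a dip in the recoil polarization $P$ \cite{mccracken}, which a $1/2^-$ state reproduces as well. A recent review \cite{review} still prefers $1/2^+$, because the fitted $1/2^-$ state produces an unobserved dip in the total cross section. However, the signal is an interference with the background, so this assignment depends on the fitted background. A second candidate near 1680 MeV was left undecided in Ref.~\cite{mart_talk} because of the nearby thresholds.

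The known alternatives to an isobar fit need other input. The rules of Saghai and Tabakin \cite{saghai} assume a truncated multipole series and a small background, and the method of Ref.~\cite{tiator} relies on a dominant $S$ wave. A complete experiment takes eight observables \cite{chiang} and leaves an angle-dependent phase free, which mixes the partial waves \cite{svarc_phase}. A truncated partial-wave analysis can work with four observables \cite{workman}, but the truncation itself can mix angular momenta \cite{svarc_trunc}.

Here we determine $J^p$ without any of these assumptions. Some of the underlying ideas are old. A resonant amplitude moves counterclockwise \cite{wigner}, a fact used to fix parities in the analysis of the $\Lambda(1520)$ \cite{watson}. A single state of definite spin and parity constrains the polarizations \cite{adair,byers,goldstein}. We show that such constraints survive in exact form in the presence of a background of any size and any partial-wave content. To our knowledge, the resulting parity rule, spin formula, and uniqueness statement are new. All results are analytic, and no data are fitted.

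\section{$K^+\Lambda$ Production Near a Narrow Pole}
We work in the c.m. frame, with $z$ along the photon momentum ${\bf k}$ and $y$ along ${\bf k}\times{\bf q}$, where ${\bf q}$ is the kaon momentum. Both baryon spins are quantized along $z$, and we write $c=\cos\theta$, $s=\sin\theta$. For the photon polarization $(\hat x+i\hat y)/\sqrt2$ the standard amplitudes $F_1,\dots,F_4$ \cite{cgln}, which are smooth functions of $c$, give the spin matrix
\begin{equation}
\M=i\sqrt{\frac{2q}{k}}
\begin{pmatrix}
\frac12 s(F_3+cF_4) & \quad F_1-cF_2+\frac12 s^2F_4\\[2pt]
\frac12 s^2F_4 & \quad -sF_2-\frac12 s(F_3+cF_4)
\end{pmatrix}.
\label{eq:M}
\end{equation}
The rows refer to the $\Lambda$ spin $(\up,\dn)$ and the columns to the proton spin. With $I=d\sigma/d\Omega$, $\sigma_0=1$, and $\mu,\nu=0,x,y,z$, the sixteen observables are
\begin{equation}
{\cal O}_{\mu\nu}=\tfrac12{\rm Tr}\,[\sigma_\mu\M\sigma_\nu\M^\dagger],\qquad
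({\cal O}_{\mu\nu})=I
\begin{pmatrix}
1&F&T&E\\
C_x&T_x&O_z&L_x\\
P&G&\Sigma&H\\
C_z&T_z&O_x&L_z
\end{pmatrix}.
\label{eq:obs}
\end{equation}
This equation defines our signs. Those of $P$, $C_x$, and $C_z$ agree with Ref.~\cite{bradford}, and $L_{x,z}$ give the $\Lambda$ polarization along $x,z$ for a target polarized along $+z$. The other entries are the usual observables \cite{chiang} in unprimed axes, up to signs that play no role below. A hat denotes multiplication by $I$, e.g., $\hat P=IP$.

The eight observables with $\nu=0,y$ need no polarized target \cite{lleres}. Indeed, the amplitude for the opposite photon helicity is $\M_-=-\sigma_y\M\sigma_y$. Hence $\M\sigma_y\M^\dagger=-\sigma_y\M_-\M^\dagger$, and the interference $\M_-\M^\dagger$ is measured with a linearly polarized beam.

We label a partial wave by the Dirac quantum number, $\kappa=-\ell-1$ for $J=\ell+1/2$ and $\kappa=\ell$ for $J=\ell-1/2$. Then $J=|\kappa|-1/2$, $\ell(\ell+1)=\kappa(\kappa+1)$, and the parity is $\eta=(-1)^{\ell+1}$. The columns $\dn$ and $\up$ of $\M$ have $J_z=m=1/2$ and $3/2$, respectively. In a given wave each column is therefore proportional to a spinor harmonic $(u,v)$, whose upper component is the associated Legendre function $P_\ell^{m-1/2}$. The eigenvalue equation $\boldsymbol\sigma\cdot{\bf L}+1=-\kappa$ gives the lower component through
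\[
\frac{du}{d\theta}-(m-\tfrac12)\cot\theta\;u=(m-\tfrac12-\kappa)\,v .
\]
Up to normalization the two spinors are thus
\begin{equation}
\Omega_\dn=\begin{pmatrix}P_\ell(c)\\ sP_\ell'(c)/\kappa\end{pmatrix},\qquad
\Omega_\up=\begin{pmatrix}sP_\ell'(c)\\ s^2P_\ell''(c)/(\kappa-1)\end{pmatrix},
\label{eq:omega}
\end{equation}
where $\Omega_\up$ is absent for $J=1/2$. They are real and nonzero for $0<\theta<\pi$.

Our assumption is that near the resonance
\begin{equation}
\M=B(W,\theta)+\frac{R(\theta)}{W-W_p},\qquad
R=g_1\,\Omega_\dn\langle\dn|+g_3\,\Omega_\up\langle\up| ,
\label{eq:pole}
\end{equation}
with $W_p=m_R-i\Gamma/2$. The background $B$ is analytic in a disk centered at $m_R$ that contains $W_p$, and is otherwise arbitrary. The complex couplings $g_1$ and $g_3$ are proportional to the helicity amplitudes $A_{1/2}$ and $A_{3/2}$ at the pole.

Replacing $\M^\dagger$ by $\M(W^*)^\dagger$ continues Eq.~(\ref{eq:obs}) to complex $W$, with simple poles at $W_p$ and $W_p^*$. On the real axis we obtain
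\begin{equation}
{\cal O}_{\mu\nu}=p_{\mu\nu}(W)+2\,{\rm Re}\,\frac{\rho_{\mu\nu}}{W-W_p},\qquad
\rho_{\mu\nu}=\tfrac12{\rm Tr}\,[\sigma_\mu R\sigma_\nu A^\dagger],
\label{eq:res}
\end{equation}
where $A=\M(W_p^*)=B(W_p^*)+R/(i\Gamma)$ and the regular parts $p_{\mu\nu}$ are analytic in the disk. The square of the resonance term is included. We write $\rho[I]$, $\rho[P],\dots$ for the residues of $I$, $\hat P,\dots$, and say that the resonance is seen in an observable if its residue is nonzero.

When we discuss binned data, we take the regular parts to be polynomials of degree less than $n$ over the bins, where $n\ge1$ can be chosen freely. In that case $n+4$ nonoverlapping bins of one observable in which the resonance is seen fix $m_R$, $\Gamma$, and the residue. To see this, note that the difference of two functions of the form (\ref{eq:res}) is a real rational function whose numerator has degree at most $n+3$. If it averages to zero in every bin, it has $n+4$ zeros and vanishes identically.

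\section{Parity of the Narrow Resonance}
The evidence of Refs.~\cite{mart_talk,mart_narrow} rests on $P$, so we look for an observable whose resonant part is tied to that of $\hat P$. For $j=\up,\dn$ let $\omega_j=(\cos\alpha_j,\sin\alpha_j)$ be the unit spinor along $\Omega_j$, and let $\omega_j^\perp=(-\sin\alpha_j,\cos\alpha_j)$. The angles $\alpha_j$ depend only on $\kappa$ and $\theta$. For $J=1/2$ we may choose $\alpha_\up$ at will. Consider
\begin{equation}
Z_\kappa=\sum_{j}\big(\omega_j^{\dagger}\M|j\rangle\big)
\big(\omega_j^{\perp\dagger}\M|j\rangle\big)^* .
\label{eq:Z}
\end{equation}
With $e_\up=1$ and $e_\dn=-1$ we have
$\M|j\rangle\langle j|\M^\dagger=\frac12\sum_\mu\sigma_\mu({\cal O}_{\mu0}+e_j{\cal O}_{\mu z})$.
The matrix elements $\omega^\dagger\sigma_\mu\omega^\perp$ are $0$, $\cos2\alpha$, $-i$, and $-\sin2\alpha$ for $\mu=0,x,y,z$. Therefore $Z_\kappa=X_\kappa-i\hat P$, where
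\begin{equation}
X_\kappa=\frac12\sum_j\Big[(\hat C_x+e_j\hat L_x)\cos2\alpha_j
-(\hat C_z+e_j\hat L_z)\sin2\alpha_j\Big].
\label{eq:X}
\end{equation}

The wave $\kappa$ drops out of the conjugated factor in Eq.~(\ref{eq:Z}), since $\omega_j^\perp$ is orthogonal to $\Omega_j$. For a resonance in this wave $Z_\kappa$ consequently has no pole at $W_p^*$, i.e.,
\begin{equation}
X_\kappa-i\hat P=p(W)-\frac{2i\rho[P]}{W-W_p}
\label{eq:loop}
\end{equation}
with a regular $p$. The coefficient follows by comparing the imaginary part with Eq.~(\ref{eq:res}). The last term runs counterclockwise around a circle as $W$ increases. The background fixes the size and phase of this circle, but cannot reverse its direction.

This property survives binning. Take $n+2$ nonoverlapping bins in order of increasing energy, with any widths and any positive weights. For two observables $Y_1$, $Y_2$ define
\begin{equation}
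D[Y_1,Y_2]=\det\big(1,\langle W\rangle_i,\dots,\langle W^{n-1}\rangle_i,
\langle Y_1\rangle_i,\langle Y_2\rangle_i\big),
\end{equation}
where row $i$ contains the averages over bin $i$. We find
\begin{equation}
D[\hat P,X_\kappa]=2\Gamma\,|\rho[P]|^2
\left\langle\frac{\prod_{i<i'}(W_{i'}-W_i)}{\prod_i|W_i-W_p|^2}\right\rangle ,
\label{eq:D}
\end{equation}
where each $W_i$ is averaged over its own bin. The right side is positive whenever $\rho[P]\neq0$.

To derive Eq.~(\ref{eq:D}), note that its left side equals $D[{\rm Re}\,Z_\kappa,{\rm Im}\,Z_\kappa]$. The polynomial $p$ is removed by column operations, and the constant $-2i\rho[P]$ contributes a factor $4|\rho[P]|^2$. Put $w=W-m_R$, $\gamma=\Gamma/2$, and $d=w^2+\gamma^2$, so that $1/(W-W_p)=(w-i\gamma)/d$. For sharp energies, further column operations give
\begin{align}
\det\Big(1,\dots,w^{n-1},\frac wd,-\frac\gamma d\Big)
&=\frac{\det(d,\dots,w^{n-1}d,\,w,-\gamma)}{\prod_i d_i}\nonumber\\
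&=\frac{\det(w^2,\dots,w^{n+1},\,w,-\gamma)}{\prod_i d_i}
=\frac{\gamma\det(1,w,\dots,w^{n+1})}{\prod_i d_i}.
\end{align}
The last determinant is that of Vandermonde. Since a determinant is linear in each row, averaging over the bins yields Eq.~(\ref{eq:D}).

Equation (\ref{eq:loop}) is linear in the observables, so Eq.~(\ref{eq:D}) also holds after integration over an angular bin. A negative value of $D[\hat P,X_\kappa]$ in any such bin excludes the assignment $\kappa$.

At $\theta=90^\circ$ the test becomes independent of the spin. For odd $\ell$ we have $P_\ell(0)=P_\ell''(0)=0$, and Eq.~(\ref{eq:omega}) gives $\alpha_\dn=\pi/2$, $\alpha_\up=0$. For even $\ell$ we have $P_\ell'(0)=0$, and the two values are exchanged. Thus $X_\kappa=\eta\hat L_x$, and we arrive at our first result. \emph{If a resonance of any spin is seen in $\hat P$ at $90^\circ$, its parity is}
\begin{equation}
\eta={\rm sign}\,D[\hat P,\hat L_x].
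\label{eq:parity}
\end{equation}
Neither the mass, the width, nor the couplings need to be known.

For spin $1/2$ we can instead choose $\alpha_\up=\alpha_\dn=\alpha$, which removes the target polarization from Eq.~(\ref{eq:X}). Since $\alpha=0$ for $1/2^-$ and $\alpha=\theta$ for $1/2^+$, we obtain
\begin{equation}
X_{1/2^-}=\hat C_x,\qquad X_{1/2^+}=\hat C_x\cos2\theta-\hat C_z\sin2\theta .
\end{equation}
At $90^\circ$ this gives
\begin{equation}
\eta={\rm sign}\,D[\hat C_x,\hat P],\qquad \rho[C_x]=i\eta\,\rho[P]
\qquad(J=1/2).
\label{eq:half}
\end{equation}
For $n=1$ the rule says that three successive bins form a triangle in the $(\hat C_x,\hat P)$ plane, which is traversed counterclockwise for a $P_{11}$ state and clockwise for an $S_{11}$ state. Constant scale errors in the beam polarization or the $\Lambda$ decay parameter do not affect it.

As an example, take $\Gamma=5$ MeV and three adjacent 10 MeV bins, with the middle one centered at $m_R=1650$ MeV. The bin averages of $\gamma/(W-W_p)$ are
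\begin{align}
\mp\tfrac18\ln\tfrac{37}{5}-\tfrac i4(\arctan6-\arctan2)&=\mp0.250-0.075\,i
&&\text{(outer bins)},\nonumber\\
-\tfrac i2\arctan 2&=-0.554\,i&&\text{(middle bin)}.
\end{align}
This triangle has longest side $0.540$ and smallest altitude $0.44$, with ratio $0.82$. Its extent in any direction lies between these two lengths. Suppose that a spin-$1/2$ resonance makes $\hat P(90^\circ)$ vary by $\delta$ over the three bins. It must then make $\hat C_x(90^\circ)$ vary by $0.82\,\delta$ to $1.22\,\delta$. A structure in $\hat P$ without a companion in $\hat C_x$ would exclude both spin-$1/2$ interpretations.

The same geometry gives the accuracy required. A triangle cannot become collinear if each vertex moves by less than half of its smallest altitude. The parity is therefore obtained correctly if experimental errors and the drift of the regular part together displace each point by less than $0.4\,\delta$. A linear drift is removed exactly by a fourth bin. To our knowledge, the published $C_x$ data \cite{bradford,g12} do not resolve this energy interval.

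The construction also addresses the threshold problem near 1685 MeV. With $\alpha=0$ and $\alpha=\theta$, the sum $\sum_j|\omega^{\perp\dagger}\M|j\rangle|^2$ equals
\begin{equation}
I(1-C_z)\qquad\text{and}\qquad I(1-C_z\cos2\theta-C_x\sin2\theta),
\end{equation}
respectively. The first combination is independent of the multipole $E_{0+}$ and the second of $M_{1-}$, whatever their energy dependence. The square-root cusps at the $K\Sigma$ thresholds come from the $K\Sigma$ $S$ wave, which has $J^p=1/2^-$. They are therefore absent from $I(1-C_z)$, and any structure in this combination belongs to another wave. Note that a $3/2^+$ state enters it only through $A_{1/2}$.

\section{Spin of the Narrow Resonance}
In Ref.~\cite{mart_talk} the $S_{11}$, $P_{11}$, and $P_{13}$ assignments were compared through separate fits. The residues of Eq.~(\ref{eq:res}) allow us to treat all assignments at once. Our second result needs only a circularly polarized beam. \emph{If the resonance is seen in the cross section at $\theta=0$ or $\pi$, then near that direction}
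\begin{equation}
\cot\theta\;\frac{\rho[C_x]+i\rho[P]}{\rho[I]}=\kappa+1+O(s^2).
\label{eq:spin}
\end{equation}
The integer $\kappa+1$ identifies both spin and parity. It equals $0$, $2$, $-1$, $3$, $-2$, $4$ for $J^p=1/2^-$, $1/2^+$, $3/2^+$, $3/2^-$, $5/2^-$, $5/2^+$, respectively.

For the derivation we use Eq.~(\ref{eq:M}), which shows that the diagonal entries of $R$ and $A$ are $O(s)$ and their $\dn\up$ entries are $O(s^2)$. Hence
\begin{align}
\rho[I]&=\tfrac12R_{\up\dn}A_{\up\dn}^*+O(s^2),\nonumber\\
\rho[C_x]+i\rho[P]&=(RA^\dagger)_{\dn\up}=R_{\dn\dn}A_{\up\dn}^*+O(s^3).
\end{align}
By hypothesis $R_{\up\dn}A^*_{\up\dn}\ne0$ at the end point, so the unknown $A_{\up\dn}$ cancels in the ratio. What remains is $2sP_\ell'/(\kappa P_\ell)+O(s^3)$. Equation (\ref{eq:spin}) follows from $P_\ell'(\pm1)/P_\ell(\pm1)=\pm\kappa(\kappa+1)/2$.

Detectors often miss the region near the beam axis. If a linearly polarized beam is also available, any angular range can be used. Consider two amplitudes of the form (\ref{eq:pole}) with the same $W_p$, and mark the second by a tilde. Our third result is the following. \emph{Suppose that they give the same residues of the eight observables $I$, $P$, $\Sigma$, $T$, $C_x$, $C_z$, $O_x$, $O_z$ at $2(\ell+\tilde\ell)$ or more angles in $0<\theta<\pi$, and that at each of these angles at least one residue is nonzero. Then they have the same $J^p$ and the same ratio $g_3:g_1$. The only possible exceptions pair a $1/2^\mp$ state with a $3/2^\pm$ state whose $A_{1/2}$ is exactly zero.}

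To prove this, let $\chi_\lambda=(1,i\lambda)/\sqrt2$ with $\lambda=\pm1$. Equation (\ref{eq:res}) gives
\begin{equation}
\sum_\mu\sigma_\mu(\rho_{\mu0}+\lambda\rho_{\mu y})
=R(1+\lambda\sigma_y)A^\dagger=2(R\chi_\lambda)(A\chi_\lambda)^\dagger .
\end{equation}
At each of the angles this matrix is nonzero for at least one $\lambda$. Its range is then spanned by $g_3\Omega_\up+i\lambda g_1\Omega_\dn$, which must be parallel to the corresponding spinor of the second amplitude. We introduce
\begin{equation}
t_1=\frac{P_\ell'}{\kappa P_\ell},\qquad
t_3=\frac{P_\ell''}{(\kappa-1)P_\ell'},\qquad
t_1(1)=\frac{\kappa+1}{2},\qquad t_3(1)=\frac{\kappa+2}{4},
\label{eq:t}
\end{equation}
where the last value follows from $P_\ell''(1)/P_\ell'(1)=(\kappa-1)(\kappa+2)/4$. The determinant of the two spinors is $s(U+i\lambda sV)$, with the polynomials
\begin{align}
U&=(1-c^2)\,g_3\tilde g_3P_\ell'P_{\tilde\ell}'\,(\tilde t_3-t_3)
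-g_1\tilde g_1P_\ell P_{\tilde\ell}\,(\tilde t_1-t_1),\nonumber\\
V&=g_1\tilde g_3P_\ell P_{\tilde\ell}'\,(\tilde t_3-t_1)
+g_3\tilde g_1P_\ell'P_{\tilde\ell}\,(\tilde t_1-t_3).
\end{align}
Terms containing $g_3$ or $\tilde g_3$ are omitted for a state of spin $1/2$. The polynomial $U^2+(1-c^2)V^2$ has degree at most $2(\ell+\tilde\ell-1)$ and vanishes at all the given angles, so it vanishes identically. At $c=1$ a nonzero $U^2$ has a zero of even order, whereas a nonzero $(1-c^2)V^2$ has a zero of odd order. Therefore $U\equiv V\equiv0$, and three cases remain.

(i) If $g_1\tilde g_1\ne0$, then $U(1)=0$ and Eq.~(\ref{eq:t}) give $\tilde\kappa=\kappa$. For $J\ge3/2$ we then have $V=(g_1\tilde g_3-g_3\tilde g_1)P_\ell P_\ell'(t_3-t_1)$. Since $t_3(1)-t_1(1)=-\kappa/4\neq0$, the coupling ratios agree.

(ii) If $g_1=\tilde g_1=0$, then $U\equiv0$ gives $\tilde t_3\equiv t_3$, and again $\tilde\kappa=\kappa$.

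(iii) If only one of them vanishes, say $\tilde g_1$, then $V\equiv0$ gives $\tilde t_3\equiv t_1$. At $c=1$ this means $\tilde\kappa=2\kappa$. Now $t_1$ has $\ell$ simple poles with residue $1/\kappa$, whereas $\tilde t_3$ has $\tilde\ell-1$ simple poles with residue $1/(\tilde\kappa-1)$. If there are no poles, then $\ell=0$ and $(\kappa,\tilde\kappa)=(-1,-2)$. Otherwise $\kappa=\tilde\kappa-1$, so that $(\kappa,\tilde\kappa)=(1,2)$. These are the two stated exceptions, and the proof is complete.

In each exceptional pair the parities are opposite, so Eq.~(\ref{eq:parity}) separates the two states whenever it applies. A signal in the cross section at $\theta=0$ or $\pi$ also separates them, since it requires $g_1\neq0$.

\section{Observables Required for the Assignment}
The total cross section was proposed in Ref.~\cite{mart_talk}, and used in Ref.~\cite{review}, to distinguish $1/2^+$ from $1/2^-$. It cannot do so without information on the background. \emph{For every amplitude with a narrow $1/2^+$ pole there is one with a $1/2^-$ pole at the same position, and with the same $I$, $\Sigma$, $T$, $P$, $E$, $F$, $G$, and $H$ at all angles and throughout the resonance region.}

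The partner is obtained by a spin rotation of the type known from meson-nucleon scattering \cite{minami,dean},
\begin{equation}
\tilde\M=e^{i\theta\sigma_y}\M=\begin{pmatrix}c&s\\-s&c\end{pmatrix}\M .
\end{equation}
According to Eq.~(\ref{eq:M}), a matrix corresponds to smooth $F_i$ precisely when its $\up\up$, $\up\dn$, $\dn\up$, and $\dn\dn$ entries are smooth functions of $c$ multiplied by $s$, $1$, $s^2$, and $s$. The rotation preserves this form. It takes the $1/2^+$ spinor $(c,s)$ into the $1/2^-$ spinor $(1,0)$. Being unitary and commuting with $\sigma_y$, it leaves the rows $\mu=0,y$ of Eq.~(\ref{eq:obs}) unchanged, which proves the statement. A test valid for every background must therefore involve the $\Lambda$ spin in the reaction plane.

The rotation turns an $S$-wave background into $P$ waves, so the partner could be rejected by using additional knowledge, such as the threshold behavior. In fact, one inequality is enough to make $I$ and $P$ decisive. For spin $1/2$, Eq.~(\ref{eq:res}) gives
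\begin{equation}
\rho[I]\pm\rho[P]=\tfrac12\,g_1e^{\mp i\alpha}\,h(\pm\theta)^*,\qquad
h(\theta)=A_{\up\dn}-iA_{\dn\dn}.
\end{equation}
Following Barrelet \cite{barrelet}, we assign the lower sign to the angle $-\theta$ and obtain one closed curve for $-\pi\le\theta\le\pi$. Suppose that the constant $E_{0+}$ term of $h$ exceeds the remainder in modulus at all angles. Then $h$ does not wind around the origin. Since $\alpha=0$ or $\theta$, the measured curve has winding number $0$ for $1/2^-$ and $-1$ for $1/2^+$.

Finally, the two observables in Eq.~(\ref{eq:parity}) are the minimum for a test based on residues at $90^\circ$. Because $A$ is arbitrary, one residue can take any value for either parity. Two residues can take any pair of values unless $\sigma_\mu R\sigma_\nu$ and $\sigma_{\mu'}R\sigma_{\nu'}$ are proportional. At $90^\circ$ the matrix $R$ is diagonal for $\eta=1$ and off-diagonal for $\eta=-1$. For generic $g_3/g_1$ the only proportionalities are therefore those implied by $\sigma_zR\sigma_z=\eta R$. They select eight pairs,
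\begin{gather}
(I,L_z),\quad(C_z,E),\quad(P,L_x),\quad(C_x,H),\nonumber\\
(T,T_z),\quad(O_x,F),\quad(\Sigma,T_x),\quad(O_z,G),
\end{gather}
in each of which the ratio of the residues changes sign with the parity. For spin $1/2$ we also have $R\sigma_z=-R$, and hence $\sigma_zR=-\eta R$. This adds eight more pairs. Four of them need no polarized target, namely $(I,C_z)$, $(P,C_x)$, $(T,O_x)$, and $(\Sigma,O_z)$. The beam-recoil observables recommended in Ref.~\cite{mart_talk} thus become background-independent tests once they are combined with $T$ and $\Sigma$.

\section{Summary and Conclusion}
We have shown that the quantum numbers of a narrow resonance in $K\Lambda$ photoproduction can be determined for an arbitrary smooth background. The parity is the sign of a determinant built from two observables at one angle. The spin and parity together follow from Eq.~(\ref{eq:spin}) or, apart from two exceptions, from the observables of an unpolarized target at finitely many angles. The derivations use only the spins and parities of the external particles, so they apply equally to the $K^0\Lambda$ and $\eta N$ channels.

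We have not established or excluded the state at 1650 MeV. Our result is that its $1/2^+$ assignment, which so far rests on an isobar background, can be tested directly. If the dip in $\hat P$ at $90^\circ$ is caused by such a state, then $\hat C_x$ must show a structure of the same strength, and the resonant loop in the $(\hat C_x,\hat P)$ plane must run counterclockwise. This can be checked with a circularly polarized beam, an unpolarized target, and a few energy bins of about 10 MeV.

\end{document}
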